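\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\Ps}{P_{\mathrm{s}}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\Pl}{P_{\mathrm{l}}}
\newcommand{\Pch}{P_{\mathrm{ch}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Pinching and chaos for reaction-diffusion attractors]
{Pinching and Li-Yorke chaos for attractors of non-autonomous reaction-diffusion equations. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Caraballo, Langa, Obaya and Sanz on the global attractor of a family of scalar linear-dissipative parabolic equations with null upper Lyapunov exponent. The attractor is either a continuous family of segments or a pinched set, and in the second case it is Li-Yorke chaotic in measure if almost all its sections are nontrivial. The proof rests on one scalar inequality: the radius of the sections, measured against the principal direction, grows no faster than the principal cocycle, and strictly more slowly outside the linear zone. One integration shows that equality holds almost everywhere. No recurrence or oscillation theorem for cocycles is needed, and almost every section is obtained explicitly.
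\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}\noindent
This paper deals with the global attractor $\A=\bigcup_{p\in P}\{p\}\times A(p)$ of the family of equations
\[
\frac{\partial y}{\partial t}=\Delta y+h(p{\cdot}t,x)\,y+g(p{\cdot}t,x,y)\,,\quad p\in P,
\]
with Neumann or Robin boundary conditions. Here $P$ carries a minimal flow with a unique invariant probability measure $\nu$, as happens for almost periodic coefficients. The dissipative term $g$ vanishes exactly for $|y|\le r_0$, so that the equations are linear in a zone around zero. The linear part has a principal direction $e(p)$, along which it acts through a scalar cocycle $c(t,p)$. We consider the critical case, in which its upper Lyapunov exponent $\lambda_P$ is zero.

The attractor in this case was described by Caraballo et al.~\cite{clos}. Their main result has three parts (Theorems~5.1, 5.2, 5.8 and~5.9 and Proposition~5.3 of~\cite{clos}). If $\ln c$ is bounded, the sections $A(p)$ are segments in the principal direction which vary continuously. If $\ln c$ is unbounded, $\A$ is pinched: its sections are nontrivial exactly over the set $\Pf$ where $c$ is bounded in the past, and this set is dense and of first category. If in addition $\nu(\Pf)=1$, then almost every section lies in the linear zone and is an uncountable scrambled set in the sense of Li and Yorke. Our purpose is to give a short proof of all three parts.

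The corresponding results for ordinary differential equations are due to Caraballo et al.~\cite{clo}, and the cases $\lambda_P\ne0$ were studied by Cardoso et al.~\cite{cardoso}. In~\cite{clos} the pinching is derived from a cocycle version of Johnson's oscillation theorem~\cite{john}, a theorem of Selgrade~\cite{selg} and a dichotomy from~\cite{cardoso}. The hardest step, confinement to the linear zone, is proved there by contradiction. It combines Lusin's theorem, three nested sets of returning points, a compactness and sliding argument, and a cocycle version of Shneiberg's recurrence theorem~\cite{shne}. Later, Langa et al.~\cite{los} included Dirichlet conditions and obtained confinement and chaos over each point of $\Pf$ whose whole orbit is recurrent for $c$. To pass from this to a statement in measure, one again needs the recurrence theorem. Obaya and Sanz~\cite{obsa} treated more general compact bases, and Campos et al.~\cite{cno} nonhomogeneous scalar ordinary equations. We keep to the setting of~\cite{clos}, except that $g$ need not be odd.

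Our proof follows a single real function, the least number $\beta(p)$ such that $|z|\le\beta(p)\,e(p)$ for all $z\in A(p)$. The maximum principle gives
\[
\beta(p{\cdot}t)\le c(t,p)\,\beta(p)\quad\text{for } t>0\,,\qquad\text{with strict inequality if }\beta(p)>r_0\,.
\]
Since $\ln c(1,\cdot)$ has zero mean, taking logarithms and integrating forces equality almost everywhere. Hence $\beta\le r_0$ almost everywhere, which is the confinement. The remaining assertions come from the semicontinuity of $\beta$, minimality and Poincar\'e recurrence. From the theory of the equations we quote only well-posedness, the positivity of the heat semigroup, and the existence of the two objects appearing in the statements, namely the attractor and the continuous separation. No result proved in~\cite{clos} is used.

Several ingredients are borrowed. Measuring vectors against a fixed positive one is a classical device of Krasnosel'skii~\cite{kras}. The integration step is a form of the known fact that a coboundary with an integrable one-sided bound has zero mean, which Keller~\cite{kell} applied to the upper invariant graph of a pinched interval map. Proposition~\ref{prop-bounds} is a quantitative form of~\cite[Proposition~5.3]{clos}. The use of exponential separation in Proposition~\ref{prop-segment}, and the final passage from segments to Li-Yorke pairs, also follow~\cite{clos}. What is new is the reduction of the whole theorem to the equality case of the inequality above.

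Section~\ref{sec-basic} fixes the terminology. Section~\ref{sec-semiflow} presents the equations, a positivity lemma for mild solutions and the principal cocycle. Section~\ref{sec-radius} is the core of the paper: it establishes the inequality for $\beta$, determines the sections in the equality case, and shows that this case has full measure. The three parts of the main result are then deduced in Section~\ref{sec-attractor}, as Theorems~\ref{teor-bounded}, \ref{teor-pinched} and~\ref{teor-chaos}.

\section{Basic notions}\label{sec-basic}\noindent
Throughout, $(t,p)\mapsto p{\cdot}t$ is a continuous flow on a compact metric space $P$. It is assumed to be {\em minimal}, so that all forward and backward semiorbits are dense, and {\em uniquely ergodic}, with invariant probability measure $\nu$. Thus invariant Borel sets have measure $0$ or $1$, and the time averages of a continuous function converge to its integral, uniformly on $P$.

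\begin{lema}\label{lema-constant}
If $\psi:P\to\R$ is upper semicontinuous and $\psi(p{\cdot}t)\le\psi(p)$ for all $p\in P$ and $t\ge0$, then $\psi$ is constant.
\end{lema}
\begin{proof}
The set where $\psi$ attains its maximum is nonempty and closed, and it contains the backward semiorbit of each of its points. Hence it is $P$.
\end{proof}

Let $\tau_t(p,z)=(p{\cdot}t,u(t,p,z))$ be a continuous skew-product semiflow on $P\times X$, where $X$ is a Banach space. A {\em global attractor} is a compact set $\A$ which attracts bounded sets and satisfies $\tau_t(\A)=\A$ for $t\ge0$. It is the union of all bounded entire orbits, and its sections $A(p)=\{z\mid(p,z)\in\A\}$ satisfy
\begin{equation}\label{invariance}
u(t,p,A(p))=A(p{\cdot}t)\,,\quad t\ge0\,.
\end{equation}
The attractor is {\em pinched} if the points $p$ for which $A(p)$ is a singleton form a residual proper subset of $P$. It is {\em fiber-chaotic in measure in the sense of Li-Yorke} if, for almost every $p$, the set $A(p)$ is uncountable and any two distinct $z_1,z_2\in A(p)$ satisfy
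\begin{equation}\label{li-yorke}
\liminf_{t\to\infty}\|u(t,p,z_1)-u(t,p,z_2)\|=0<\limsup_{t\to\infty}\|u(t,p,z_1)-u(t,p,z_2)\|\,.
\end{equation}

\section{The semiflows induced by the parabolic problems}\label{sec-semiflow}\noindent
Let $U\subset\R^m$ be a bounded domain with smooth boundary, and let $\alpha\ge0$ be a sufficiently regular function on $\partial U$. For $p\in P$ we consider
\begin{equation}\label{pde}
\left\{\begin{array}{ll}
\dfrac{\partial y}{\partial t}=\Delta y+h(p{\cdot}t,x)\,y+g(p{\cdot}t,x,y)\,,& t>0\,,\ x\in U,\\[.25cm]
\alpha(x)\,y+\dfrac{\partial y}{\partial n}=0\,,& t>0\,,\ x\in\partial U.
\end{array}\right.
\end{equation}
The functions $h$, $g$ and $\partial g/\partial y$ are continuous for $(p,x,y)\in P\times\bar U\times\R$, and there is an $r_0>0$ such that:
\begin{itemize}
\item[(g1)] $g(p,x,y)=0$ if and only if $|y|\le r_0$;
\item[(g2)] $y\,g(p,x,y)\le0$;
\item[(g3)] $g(p,x,y)/y\to-\infty$ as $|y|\to\infty$, uniformly in $(p,x)$.
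\end{itemize}
These are the conditions of~\cite{clos} without the oddness of $g$.

The phase space is $X=C(\bar U)$, with the sup-norm and the pointwise order. We write $z>0$ if $z\ge0$ and $z\ne0$, and $z\gg0$ if $z(x)>0$ for all $x\in\bar U$. The Laplacian with the above boundary condition generates a strongly continuous semigroup $T(t)$ on $X$. For $t>0$ the operator $T(t)$ is compact and {\em strongly positive}, that is, $T(t)z\gg0$ if $z>0$ (see Smith~\cite[Chapter~7]{smit}). Solutions are always mild: a continuous map $w$ solves $w'=\Delta w+F(t)$ on an interval if
\[
w(t)=T(t-t_0)\,w(t_0)+\int_{t_0}^tT(t-s)\,F(s)\,ds
\]
for all $t_0\le t$ in it.

The solutions of~\eqref{pde} define a continuous skew-product semiflow $\tau_t(p,z)=(p{\cdot}t,u(t,p,z))$ on $P\times X$, which has a global attractor $\A$ (see Cardoso et al.~\cite[Section~3.1]{cardoso}). The solutions of the linear problem, obtained by deleting $g$, are written $\phi(t,p)\,z$. By (g1), {\em a map with values in the ball $\|z\|\le r_0$ solves the nonlinear problem if and only if it solves the linear one}. In particular $0\in A(p)$ for all $p$.

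The only comparison result that we need is the following standard one.

\begin{lema}\label{lema-positive}
Let $a,f:[0,t_1]\to X$ be continuous, with $f\ge0$, and let $w$ solve $w'=\Delta w+a(t)\,w+f(t)$ with $w(0)\ge0$. Then $w\ge0$. If $w(0)>0$ or $f(0)>0$, then $w(t)\gg0$ for $0<t\le t_1$.
\end{lema}
\begin{proof}
Choose a constant $k$ with $a+k\ge0$, and put $S(t)=\exp(-kt)\,T(t)$. Variation of constants with respect to $S$ gives $w=w_0+Kw$, where
\begin{align*}
w_0(t)&=S(t)\,w(0)+\int_0^tS(t-s)\,f(s)\,ds\,,\\
(Kw)(t)&=\int_0^tS(t-s)\,(a(s)+k)\,w(s)\,ds\,.
\end{align*}
The Volterra operator $K$ is positive and $\|K^n\|\le C^n/n!$ for some $C$. Hence $w=\sum_{n\ge0}K^nw_0\ge w_0\ge0$. If $w(0)>0$, or if $f(0)>0$ and so $f(s)>0$ for small $s$, the strong positivity of $S$ gives $w_0(t)\gg0$ for $t>0$.
\end{proof}

In particular, for $t>0$ the compact operators $\phi(t,p)$, which depend continuously on $p$, are strongly positive. By the theorem of Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak~\cite{pote}, in the continuous-time form of Shen and Yi~\cite{shyi}, such a linear semiflow has a {\em continuous separation}. That is, there are a continuous map $e:P\to X$, with $e(p)\gg0$ and $\|e(p)\|=1$, splittings $X=\langle e(p)\rangle\oplus X_2(p)$, and constants $M,\delta>0$ such that, for all $p\in P$ and $t\ge0$:
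\begin{itemize}
\item[(s1)] $\phi(t,p)\,e(p)=c(t,p)\,e(p{\cdot}t)$ for a number $c(t,p)>0$;
\item[(s2)] $\phi(t,p)\,X_2(p)\subseteq X_2(p{\cdot}t)$, and $X_2(p)$ contains no $z>0$;
\item[(s3)] $\|\phi(t,p)\,z\|\le M\exp(-\delta t)\,c(t,p)\,\|z\|$ for $z\in X_2(p)$.
\end{itemize}
With $c(-t,p)=1/c(t,p{\cdot}(-t))$, the function $c$ is continuous on $\R\times P$ and satisfies $c(t+s,p)=c(t,p{\cdot}s)\,c(s,p)$ for all $t,s\in\R$.

The upper Lyapunov exponent is $\lambda_P=\sup_p\limsup_{t\to\infty}t^{-1}\ln\|\phi(t,p)\|$. By positivity, $c(t,p)\le\|\phi(t,p)\|\le c(t,p)/\min_{q,x}e(q)(x)$ for $t\ge0$. The cocycle identity gives
\[
\int_0^t\ln c(1,p{\cdot}s)\,ds=\ln c(t,p)+\int_0^1\big(\ln c(s,p{\cdot}t)-\ln c(s,p)\big)\,ds\,,
\]
and the last integral is bounded. By unique ergodicity, $t^{-1}\ln c(t,p)$ converges uniformly to $\int_P\ln c(1,p)\,d\nu$, which therefore equals $\lambda_P$. {\em From now on we assume that $\lambda_P=0$}, so that
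\begin{equation}\label{zero}
\int_P\ln c(1,p)\,d\nu=0\qquad\text{and}\qquad\lim_{|t|\to\infty}\frac{\ln c(t,p)}{t}=0\ \text{ uniformly on }P.
\end{equation}
As in~\cite{clos}, we write $h\in B(P\times\bar U)$ if $\sup_{t\in\R}|\ln c(t,p)|<\infty$ for every $p\in P$, and $h\in\mathcal U(P\times\bar U)$ otherwise. Finally, we set
\[
c^-(p)=\sup_{t\le0}c(t,p)\,,\qquad c^*(p)=\sup_{t\in\R}c(t,p)\,,
\]
with the convention $1/\infty=0$. By the cocycle identity, the sets
\[
\Pf=\{p\in P\mid c^-(p)<\infty\}\qquad\text{and}\qquad\Ps=P\setminus\Pf
\]
are invariant.

\section{The radius of the attractor}\label{sec-radius}\noindent
We define the {\em radius} of the section $A(p)$ by
\[
\beta(p)=\max_{z\in A(p)}\|z/e(p)\|\,.
\]
Thus $|z|\le\beta(p)\,e(p)$ and $\|z\|\le\beta(p)$ for $z\in A(p)$. The function $(p,z)\mapsto\|z/e(p)\|$ is continuous on the compact set $\A$. Hence $\beta$ is bounded, say by $R$, and it is upper semicontinuous, because $\{\beta\ge r\}$ is the projection of a compact set.

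\begin{prop}\label{prop-key}
For all $p\in P$ and $t>0$,
\begin{equation}\label{key}
\beta(p{\cdot}t)\le c(t,p)\,\beta(p)\,,
\end{equation}
and the inequality is strict if $\beta(p)>r_0$.
\end{prop}
\begin{proof}
Fix $z\in A(p)$ and put $u(s)=u(s,p,z)$. Let $v(s)=\beta(p)\,c(s,p)\,e(p{\cdot}s)$, which is a nonnegative solution of the linear problem. The difference $w=v-u$ satisfies $w(0)\ge0$ and solves $w'=\Delta w+a(s)\,w+f(s)$, where
\[
a(s)=h(p{\cdot}s,\cdot)+\int_0^1\frac{\partial g}{\partial y}\big(p{\cdot}s,\cdot,u(s)+\sigma w(s)\big)\,d\sigma\,,\qquad f(s)=-g(p{\cdot}s,\cdot,v(s))\,.
\]
By (g2), $f\ge0$. Since $\|v(0)\|=\beta(p)$, (g1) gives $f(0)>0$ if $\beta(p)>r_0$. By Lemma~\ref{lema-positive}, $u(t)\le v(t)$, and $u(t)\ll v(t)$ if $\beta(p)>r_0$. The same holds for $-u$, which solves~\eqref{pde} with $-g(p,x,-y)$ in place of $g$. Therefore $\|u(t)/e(p{\cdot}t)\|\le c(t,p)\,\beta(p)$, strictly if $\beta(p)>r_0$. By~\eqref{invariance}, $z$ can be chosen so that the left-hand side is $\beta(p{\cdot}t)$.
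\end{proof}

By the cocycle identity, \eqref{key} says that
\begin{equation}\label{monotone}
t\mapsto\beta(p{\cdot}t)/c(t,p)\ \text{ is nonincreasing on }\R\,,\ \text{ for every }p\in P.
\end{equation}
A first consequence is that $\beta$ is comparable to $1/c^-$.

\begin{prop}\label{prop-bounds}
If $|r|\le r_0/c^-(p)$, then $r\,e(p)\in A(p)$. Moreover,
\[
r_0/c^-(p)\le\beta(p)\le R/c^-(p)\,.
\]
In particular, $\Ps=\{\beta=0\}=\{p\in P\mid A(p)=\{0\}\}$.
\end{prop}
\begin{proof}
For $t\le0$ the linear solution $r\,c(t,p)\,e(p{\cdot}t)$ has norm at most $r_0$, so it solves~\eqref{pde}. Continued by $u(t,p,r\,e(p))$ for $t\ge0$, it gives a bounded entire orbit. This proves the first assertion and the lower bound. The upper bound holds because $c(t,p)\,\beta(p)\le\beta(p{\cdot}t)\le R$ for $t\le0$, by~\eqref{monotone}.
\end{proof}

We now turn to the equality case, that is, to the invariant set
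\[
\Pe=\{p\in P\mid\beta(p{\cdot}t)=c(t,p)\,\beta(p)\ \text{for all }t\in\R\}\,.
\]
It contains $\Ps$. By~\eqref{monotone}, it is enough to require the equality for $t\in\Z$.

\begin{prop}\label{prop-segment}
If $p\in\Pe$, then $\beta(p)=r_0/c^*(p)=r_0/c^-(p)\le r_0$ and
\[
A(p)=\{r\,e(p)\mid|r|\le\beta(p)\}\,.
\]
Moreover, $u(t,p,z)=\phi(t,p)\,z$ for $z\in A(p)$ and $t\ge0$.
\end{prop}
\begin{proof}
The strict inequality in Proposition~\ref{prop-key} shows that $\beta\le r_0$ on $\Pe$. Thus $c(t,p)\,\beta(p)=\beta(p{\cdot}t)\le r_0$ for all $t\in\R$, and
\[
\beta(p)\le r_0/c^*(p)\le r_0/c^-(p)\le\beta(p)\,.
\]
By Proposition~\ref{prop-bounds}, the segment in the statement is contained in $A(p)$.

Conversely, let $z\in A(p)$, and let $v(t)\in A(p{\cdot}t)$ be an entire solution with $v(0)=z$. Since $\|v(t)\|\le\beta(p{\cdot}t)\le r_0$, it solves the linear problem. Write $v(t)=\rho(t)\,e(p{\cdot}t)+v_2(t)$ with $v_2(t)\in X_2(p{\cdot}t)$. Then $|\rho(t)|\le\beta(p{\cdot}t)$, for otherwise $v_2(t)$ or $-v_2(t)$ would be strongly positive, contrary to (s2). Hence $\|v_2(t)\|\le2r_0$. By (s1)--(s3), for $t>0$,
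\[
\|v_2(0)\|=\|\phi(t,p{\cdot}(-t))\,v_2(-t)\|\le2r_0M\exp(-\delta t)\,c(t,p{\cdot}(-t))\,,
\]
which tends to $0$ as $t\to\infty$ by~\eqref{zero}. So $z=\rho(0)\,e(p)$, with $|\rho(0)|\le\beta(p)$.
\end{proof}

The next proposition is the step that replaces the recurrence arguments of~\cite{clos}.

\begin{prop}\label{prop-ae}
$\nu(\Pe)=1$.
\end{prop}
\begin{proof}
Since $\Ps\subseteq\Pe$ and $\Pf$ is invariant, we may assume that $\nu(\Pf)=1$, that is, $\beta>0$ almost everywhere. For $\eps>0$ the Borel function $\ln(\beta+\eps)$ is bounded, so the invariance of $\nu$ gives
\[
\int_P\ln\frac{c(1,p)\,\beta(p)+\eps}{\beta(p{\cdot}1)+\eps}\,d\nu=\int_P\ln\frac{c(1,p)\,\beta(p)+\eps}{\beta(p)+\eps}\,d\nu\,.
\]
Let $\eps\to0$. The integrand on the right is dominated by $|\ln c(1,p)|$, so its integral tends to $\int_P\ln c(1,p)\,d\nu=0$. The integrand on the left is nonnegative by~\eqref{key}. By Fatou's lemma its limit vanishes almost everywhere, that is, $\beta(p{\cdot}1)=c(1,p)\,\beta(p)$ for almost every $p$. For almost every $p$ this identity then holds at all the points $p{\cdot}n$, $n\in\Z$, and such a $p$ belongs to $\Pe$.
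\end{proof}

\section{Structure of the attractor when $\lambda_P=0$}\label{sec-attractor}\noindent
We begin with bounded cocycles, for which the equality case occurs everywhere.

\begin{teor}\label{teor-bounded}
Let $h\in B(P\times\bar U)$. Then $\widehat e(p)=e(p)/c^*(p)\gg0$ depends continuously on $p$, it satisfies $\phi(t,p)\,\widehat e(p)=\widehat e(p{\cdot}t)$ for $t\ge0$, and
\[
A(p)=\{r\,\widehat e(p)\mid|r|\le r_0\}\quad\text{for every }p\in P.
\]
\end{teor}
\begin{proof}
The continuity of $c^*$ is the theorem of Gottschalk and Hedlund~\cite{gohe}, whose usual proof we recall. The function $c^*$ is lower semicontinuous, and $c_*(p)=\inf_{t\in\R}c(t,p)$ is upper semicontinuous. Both are finite and positive, and
\[
c^*(p{\cdot}t)=c^*(p)/c(t,p)\,,\qquad c_*(p{\cdot}t)=c_*(p)/c(t,p)\,.
\]
By Lemma~\ref{lema-constant}, $c_*/c^*$ is constant, so $c^*$ is continuous. The properties of $\widehat e$ follow from this and (s1).

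Now $\beta\,c^*$ is upper semicontinuous, and it is nonincreasing along orbits by~\eqref{monotone}. By Lemma~\ref{lema-constant} it is constant. Hence $\Pe=P$, and Proposition~\ref{prop-segment} applies at every point.
\end{proof}

By minimality, every continuous map $\kappa(p)\,e(p)$, with $\kappa>0$, which is invariant under $\phi$ is a constant multiple of $\widehat e$. Another choice of $\widehat e$ therefore only changes the constant $r_0$ in the description of $A(p)$, and we recover~\cite[Theorem~5.1]{clos}.

For unbounded cocycles we also describe the upper boundary $b(p)=\sup A(p)$. This pointwise supremum belongs to $X$ because $A(p)$ is equicontinuous. By Proposition~\ref{prop-bounds},
\begin{equation}\label{b}
\frac{r_0}{c^-(p)}\,e(p)\le b(p)\le\beta(p)\,e(p)\,.
\end{equation}

\begin{teor}\label{teor-pinched}
Let $h\in\mathcal U(P\times\bar U)$. Then $\A$ is pinched, and:
\begin{itemize}
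\item[(i)] the invariant set $\Ps$ is residual, $A(p)=\{0\}$ for $p\in\Ps$, and $\Ps$ is the set of continuity points of $b$;
\item[(ii)] the invariant set $\Pf$ is dense and of first category, and $b(p)\gg0$ for $p\in\Pf$;
\item[(iii)] $\liminf_{t\to\infty}\beta(p{\cdot}t)=0$ for every $p\in P$.
\end{itemize}
\end{teor}
\begin{proof}
We first show that $\inf\beta=0$. Otherwise, the function $\ln c(t,p)=\ln\beta(p{\cdot}t)-\ln\beta(p)$ would be bounded on $\R\times\Pe$. The set $\Pe$ is invariant, and it is nonempty by Proposition~\ref{prop-ae}, so it is dense. Then $\ln c$ would be bounded on $\R\times P$, contrary to the hypothesis. Thus, for each $\eps>0$, the open set $\{\beta<\eps\}$ is nonempty. Since forward semiorbits are dense, (iii) follows.

The set $\{\beta<\eps\}$ is also dense. Indeed, suppose that $\beta\ge\eps$ on a nonempty open set $V$. By minimality and compactness, there is a $t_1$ such that every point enters $V$ at some time in $[0,t_1]$. Then~\eqref{key} gives $\beta\ge\eps/\max_{[0,t_1]\times P}c$ on $P$, a contradiction. So $\Ps=\bigcap_{n\ge1}\{\beta<1/n\}$ is residual.

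Next, suppose that $\Pf$ is empty. Then the open sets $\{p\mid c(-t,p)>2\}$, $t>0$, cover $P$, and so do finitely many of them, with times in some interval $[t_2,t_3]\subset(0,\infty)$. Iterating from any $p$, we find $s_n\in[nt_2,nt_3]$ with $c(-s_n,p)>2^n$, which contradicts~\eqref{zero}. Hence the invariant set $\Pf$ is nonempty, and so it is dense.

By Proposition~\ref{prop-bounds}, $A(p)$ is a singleton exactly when $p\in\Ps$, so $\A$ is pinched. By~\eqref{b}, $b\gg0$ on $\Pf$ and $\|b\|\le\beta$. As $\beta$ is upper semicontinuous and vanishes on $\Ps$, the map $b$ is continuous at the points of $\Ps$. It is discontinuous at the points of $\Pf$, since it vanishes on the dense set $\Ps$.
\end{proof}

\subsection{Li-Yorke chaos when $\nu(\Pf)=1$}
Examples with $h\in\mathcal U(P\times\bar U)$ and $\nu(\Pf)=1$ can be found in~\cite[Section~5.1]{clos}. For such coefficients, the results of Section~\ref{sec-radius} determine the dynamics on almost every section.

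\begin{teor}\label{teor-chaos}
Let $h\in\mathcal U(P\times\bar U)$ and assume that $\nu(\Pf)=1$. Then:
\begin{itemize}
\item[(i)] there is an invariant set $\Pl\subseteq\Pf$ of full measure such that, for $p\in\Pl$,
\[
0\ll b(p)=\frac{r_0}{c^*(p)}\,e(p)\le r_0\qquad\text{and}\qquad A(p)=\{r\,b(p)\mid|r|\le1\}\,;
\]
\item[(ii)] $\A$ is fiber-chaotic in measure in the sense of Li-Yorke.
\end{itemize}
\end{teor}
\begin{proof}
Assertion (i) holds with $\Pl=\Pe\cap\Pf$, by Propositions~\ref{prop-segment} and~\ref{prop-ae}.

For (ii), apply the Poincar\'e recurrence theorem to the time-one map and to each of the sets $\{\beta\ge1/n\}$, whose union is $\Pf$. It shows that the invariant set
\[
\Pch=\Big\{p\in\Pl\;\Big|\;\limsup_{t\to\infty}\beta(p{\cdot}t)>0\Big\}
\]
has full measure. For $p\in\Pch$ the section $A(p)$ is a nondegenerate segment, so it is uncountable. If $z_1,z_2\in A(p)$ are distinct, Proposition~\ref{prop-segment} and (s1) give
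\[
\|u(t,p,z_1)-u(t,p,z_2)\|=c(t,p)\,\|z_1-z_2\|=\frac{\|z_1-z_2\|}{\beta(p)}\,\beta(p{\cdot}t)\,,\quad t\ge0\,.
\]
The upper limit as $t\to\infty$ is positive because $p\in\Pch$, and the lower limit is zero by Theorem~\ref{teor-pinched}~(iii). This is~\eqref{li-yorke}.
\end{proof}

\begin{nota}
Propositions~\ref{prop-segment} and~\ref{prop-ae} hold whenever $\lambda_P=0$, whatever the measure of $\Pf$. Consequently, almost every section of $\A$ is the segment with endpoints $\pm r_0\,e(p)/c^*(p)$. In particular, it depends on the nonlinear term only through $r_0$.
\end{nota}

\end{document}
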